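\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\UU}{\mathrm{U}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Does a Reeb vector field know the Chern class?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geiges has shown that in each odd dimension $\geq 9$, infinitely many
nondiffeomorphic contact forms on a closed manifold can have a common
Reeb vector field. His examples are told apart by a theorem of McDuff
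that rests on holomorphic curves. We give an elementary proof, in which
the only invariant is a first Chern number. The argument extends to
dimensions five and seven, and it distinguishes the underlying contact
structures as well.
\end{abstract}

\maketitle

\section{Introduction}
Viterbo asked whether a contact form can be recovered, up to
diffeomorphism, from its Reeb vector field. Geiges proved that on a
closed $3$-manifold it can \cite[Proposition~2.1]{geig22}, but that
every odd dimension $\geq 9$ contains a closed manifold on which one
vector field is the Reeb vector field of infinitely many pairwise
nondiffeomorphic contact forms \cite[Theorem~10.1]{geig22}.

His proof, the only one I am aware of, applies the Boothby--Wang
construction to the cohomologous but nondiffeomorphic symplectic forms
found by McDuff~\cite{mcdu87}. The difficulty lies in McDuff's theorem,
which requires symplectic blow-ups and moduli spaces of
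pseudoholomorphic spheres. The purpose of this note is to prove
Geiges's theorem without these tools, and in the following stronger
form.

\begin{thm}
\label{thm:main}
For every $n\geq 2$ there is an infinite sequence of contact forms on
$S^2\times S^{2n-1}$ that have one and the same Reeb vector field and
define pairwise nondiffeomorphic contact structures. In particular, no
two of these forms are diffeomorphic.
\end{thm}

This includes the dimensions $5$ and~$7$, which were left open in
\cite[Remark~10.2]{geig22}.

The idea is that a loop of unitary matrices of even degree can be
contracted through real rotations. Such a contraction lets us twist a
contact form on the sphere, changing neither its Reeb vector field nor
the form near a certain isotropic circle. A single surgery along that
circle creates a $2$-sphere, and the first Chern class evaluated on this
sphere counts the twists.

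The ingredients have well-known sources. Twisting by rotations that
depend on a circle coordinate is an idea I take from McDuff's examples.
The local model in which we twist is that of the torus-invariant contact
forms of Lutz~\cite{lutz79} and Bourgeois~\cite{bour02}, whose Reeb
dynamics is used in~\cite{bgm22}. Contact surgery is due to
Eliashberg~\cite{elia90} and Weinstein~\cite{wein91}, and it is
classical that handle attachments yield contact structures with
different Chern classes, cf.~\cite{geig91,koer08}. The point added here
is that the Chern class can be varied while the Reeb vector field stays
fixed.

Section~\ref{section:twist} describes the twist, and
Section~\ref{section:surgery} the surgery. Together they prove
Theorem~\ref{thm:main} for $n\geq 3$, and hence all of Geiges's theorem.
Dimension five needs a different local model, which is supplied in
Section~\ref{section:five}.

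\section{Twisting a contact form}
\label{section:twist}
We write $S^1=\R/2\pi\Z$. The kernel of a contact form $\alpha$ is
regarded as a symplectic vector bundle by means of~$\rmd\alpha$.
An automorphism of a symplectic vector bundle of rank $2n$ over $S^1$
is given, in a trivialisation, by a loop in $\Sp(2n)$. The class of
this loop in $\pi_1(\Sp(2n))=\pi_1(\UU(n))=\Z$ does not depend on the
trivialisation, and we call it the \emph{degree} of the automorphism.
For a unitary loop it is the winding number of the complex determinant.
See \cite[Chapter~2]{mcsa17} for these matters and for the first Chern
class.

\begin{prop}
\label{prop:twist}
Let $n\geq 2$. On $S^{2n+1}$ there are contact forms $\alpha_k$,
$k\in\N_0$, with kernels~$\xi_k$, an embedded circle $\gamma$ tangent
to~$\xi_0$, and an open neighbourhood $U$ of~$\gamma$, such that the
following holds for all~$k$:
\begin{itemize}
\item[(i)] $\alpha_k$ has the same Reeb vector field as $\alpha_0$;
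\item[(ii)] $\alpha_k=\alpha_0$ on $U$;
\item[(iii)] there is a symplectic bundle isomorphism
$\Phi_k\co\xi_k\rightarrow\xi_0$, covering the identity, whose
restriction to $\gamma$ has degree~$2k$.
\end{itemize}
\end{prop}

The degree in (iii) makes sense because, by~(ii), $\Phi_k$ restricts to
an automorphism of $\xi_0|_U$.

For the rest of this section we assume $n\geq 3$. Let $(t,x,y)$ be
coordinates on $T^3=(S^1)^3$, and let $B\subset\C^{n-1}$ be the closed
unit ball, with coordinates $z_j=u_j+\rmi v_j$. The form
\[ \lambda=\frac{1}{2}\sum_{j=1}^{n-1}(u_j\,\rmd v_j-v_j\,\rmd u_j)\]
is a $\UU(n-1)$-invariant primitive of the standard symplectic
form~$\omega$ on~$B$.

\begin{lem}
\label{lem:model}
There is an embedding $T^3\times B\subset S^{2n+1}$ and a contact form
$\alpha_0$ on $S^{2n+1}$ such that
\[ \alpha_0=\cos t\,\rmd x+\sin t\,\rmd y+\sigma
\quad\text{on $T^3\times B$},\]
where $\sigma$ is a $1$-form on $B$ with $\rmd\sigma=\omega$.
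\end{lem}

\begin{proof}
Think of $Q=T^2\times\R^{n-2}$ as an open tubular neighbourhood of a
torus in $\R^3\subset\R^n$. Then $\R\times T^*Q$ is an open subset of
the standard contact space $\R\times T^*\R^n$, which is the complement
of a point in the standard contact sphere
\cite[Proposition~2.1.8]{geig08}. Write $v_1$ for the coordinate
on~$\R$, and $(x,y,v_2,\ldots,v_{n-1})$ for those on~$Q$. The contact
structure on $\R\times T^*Q$ is the kernel of
\[ \rmd v_1+a\,\rmd x+b\,\rmd y+\sum_{j=2}^{n-1}p_j\,\rmd v_j,\]
with $a,b,p_j$ the fibre coordinates. Embed $T^3\times B$ by retaining
$x,y,v_1,\ldots,v_{n-1}$ and setting
\[ (a,b,p_2,\ldots,p_{n-1})=
\frac{1}{2+u_1}\,(\cos t,\sin t,u_2,\ldots,u_{n-1}).\]
Up to the positive factor $1/(2+u_1)$, the contact form pulls back to
the desired one, with $\sigma=2\,\rmd v_1+\sum_{j=1}^{n-1}u_j\,\rmd v_j$.
So we may take $\alpha_0$ to be the standard contact form on the sphere
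multiplied by a suitable positive function.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twist} for $n\geq 3$]
Since $\pi_1(\SO(2n-2))=\Z_2$, a loop traversed twice is contractible
in this group. Hence there is a smooth map
$A\co[0,1]\times S^1\rightarrow\SO(2n-2)$ with
\[ A(r,t)=\begin{cases}
\diag(\rme^{2\rmi t},1,\ldots,1)\in\UU(n-1) & \text{for $r\leq 1/3$},\\
\mathrm{id} & \text{for $r\geq 2/3$}.
\end{cases}\]
Define diffeomorphisms of $B$ and $1$-forms on $B$, depending on the
parameter~$t$, by
\[ \psi_{k,t}(z):=A(|z|,t)^kz
\quad\text{and}\quad
\mu_{k,t}:=\psi_{k,t}^*\lambda-\lambda.\]
By the unitary invariance of~$\lambda$, the form $\mu_{k,t}$ vanishes
both for $|z|<1/3$ and for $|z|>2/3$. We read $t$-dependent forms on
$B$ as forms on $T^3\times B$ and set
\[ \alpha_k:=\alpha_0+\mu_{k,t},\]
extended by $\alpha_0$ over the rest of the sphere. The $t$-circle
$\gamma:=\{x=y=0,\,z=0\}$ is tangent to~$\xi_0$, and (ii) holds with
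$U:=T^3\times\{|z|<1/3\}$.

On $T^3\times B$ we have
\[ \rmd\alpha_k=\rmd t\wedge\eta_k+\psi_{k,t}^*\omega,
\quad\text{where}\quad
\eta_k:=-\sin t\,\rmd x+\cos t\,\rmd y+\partial_t\mu_{k,t}.\]
In other words, at each point $\rmd\alpha_k$ is the pull-back of the
standard symplectic form on $\C\oplus\C^{n-1}$ under the real linear map
\[ F_k:=\bigl(\rmd t+\rmi\eta_k,\;T\psi_{k,t}\circ\rmd z\bigr)\]
on the tangent space. As $T\psi_{k,t}$ is invertible, the kernel of
$F_k$ is the common kernel of $\rmd z$, $\rmd t$ and
$-\sin t\,\rmd x+\cos t\,\rmd y$. This is the line spanned by
\[ R:=\cos t\,\partial_x+\sin t\,\partial_y.\]
Moreover, $\alpha_k(R)=1$, so $F_k$ maps $\xi_k=\ker\alpha_k$
isomorphically onto~$\C^n$. It follows that $\alpha_k$ is a contact
form, that $F_k$ is a symplectic trivialisation of $\xi_k$ over
$T^3\times B$, and that the Reeb vector field there equals~$R$ for
every~$k$. This proves~(i).

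Finally, $F_k=F_0$ for $|z|>2/3$. Therefore
\begin{equation}
\label{eqn:Phi}
\Phi_k:=(F_0|_{\xi_0})^{-1}\circ F_k|_{\xi_k}
\end{equation}
extends by the identity over the rest of the sphere. On $U$ we have
\[ F_k=\diag(1,\rme^{2\rmi kt},1,\ldots,1)\circ F_0,\]
which gives~(iii).
\end{proof}

\section{Surgery and the Chern class}
\label{section:surgery}
We use contact surgery in the following form, see \cite{wein91} or
\cite[Theorem~6.2.5]{geig08}. Let $\gamma$ be an embedded circle
tangent to a cooriented contact structure $\xi$ on a manifold of
dimension $2n+1$. Its normal bundle is the sum of a canonically trivial
plane bundle and the symplectic bundle $(T\gamma)^{\perp}/T\gamma$ of
rank $2n-2$, where $\perp$ denotes the symplectic orthogonal in~$\xi$.
A symplectic trivialisation of the latter bundle thus frames~$\gamma$.
If one replaces an arbitrarily small closed tubular neighbourhood
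$\nu\cong S^1\times D^{2n}$ of $\gamma$ by $H=D^2\times S^{2n-1}$,
using such a framing, then $\xi$ extends from the complement of $\nu$
to a cooriented contact structure on the new manifold.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the data of Proposition~\ref{prop:twist}, and perform contact
surgery on $(S^{2n+1},\xi_0)$ along~$\gamma$, with $\nu\subset U$.
Circles in $S^{2n+1}$ are unknotted for $n\geq 2$, so
$E:=S^{2n+1}\setminus\Int(\nu)$ is a copy of $D^2\times S^{2n-1}$.
Both framings of $\gamma$ are available, since $\pi_1(\UU(n-1))$
surjects onto $\pi_1(\SO(2n))=\Z_2$. We choose the one that yields
\[ M:=E\cup H=S^2\times S^{2n-1},\]
with $E$ and $H$ lying over the two hemispheres of~$S^2$. The sphere
$\Sigma=S^2\times\{*\}$ generates $H_2(M)\cong\Z$, and its equator
$\gamma'\subset\partial\nu$ is homotopic to $\gamma$ in~$\nu$.

Extend $\alpha_0|_E$ to a contact form $\alpha_0'$ for the contact
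structure on~$M$, and set
\[ \alpha_k':=\begin{cases}
\alpha_k  & \text{on $E$},\\
\alpha_0' & \text{on $H$}.
\end{cases}\]
These are smooth contact forms by~(ii), and they all have the same Reeb
vector field by~(i).

Write $\xi_k'=\ker\alpha_k'$ and
$m_k=\langle c_1(\xi_k'),[\Sigma]\rangle$. The bundles $\xi_k'$ and
$\xi_0'$ are equal over~$H$, and over $E$ they are identified
by~$\Phi_k$. Thus, up to isomorphism, $\xi_k'|_{\Sigma}$ is obtained
by cutting $\xi_0'|_{\Sigma}$ along the equator and regluing it with
$\Phi_k|_{\gamma'}$. Since $\Phi_k$ is an automorphism of $\xi_0$ over
all of~$\nu$, its degree along $\gamma'$ equals its degree $2k$
along~$\gamma$. Up to a sign convention, the Chern number of a bundle
over $S^2$ is the degree of its clutching function. Hence
\[ |m_k-m_0|=2k.\]

A contact structure on $M$ determines its first Chern class up to the
sign coming from the coorientation, and a diffeomorphism of $M$ sends
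$[\Sigma]$ to~$\pm[\Sigma]$. So $|m_k|$ is a diffeomorphism invariant
of~$\xi_k'$. It tends to infinity with~$k$, and any subsequence of
the $\alpha_k'$ along which it increases strictly has the required
properties.
\end{proof}

\begin{rem}
The Reeb flows in Geiges's examples are free circle actions. This is
not part of the statement of his theorem, and the flows above do not
share this feature: for $n\geq 3$ they contain irrational linear flows
on $2$-tori. In particular, our argument does not reprove McDuff's
result.
\end{rem}

\section{Dimension five}
\label{section:five}
For $n=2$ the loop $t\mapsto\rme^{2\rmi t}$ cannot be contracted in
$\SO(2n-2)$. We gain a third direction to rotate in by replacing $T^3$
with a contact $3$-manifold whose Reeb flow is periodic.

\begin{proof}[Proof of Proposition~\ref{prop:twist} for $n=2$]
Let
\[ Y=\{w_0^3+w_1^3+w_2^3=0\}\cap S^5\subset\C^3.\]
This is the restriction of the Hopf fibration to a smooth plane cubic,
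that is, a circle bundle of Euler number $-3$ over a $2$-torus. The
standard contact form induces a connection form $\beta$ on $Y$ whose
curvature is an area form. So $Y$ is a contact submanifold, and its
symplectic normal bundle is trivialised by the differential of the
defining polynomial. By \cite[Theorem~2.5.15]{geig08}, the contact
structure near a compact contact submanifold is determined by the
induced structure and the conformal symplectic normal bundle. We
therefore find a neighbourhood $Y\times D\subset S^5$, with
$D\subset\C$ a small closed disc about~$0$, and a contact form
$\alpha_0$ on $S^5$ that equals $\beta+\lambda$ on $Y\times D$.

There, the Reeb vector field $R$ of $\alpha_0$ is tangent to the fibres
of the circle bundle $\pi\co Y\times D\rightarrow V:=T^2\times D$.
Area forms on $T^2$ of equal total area are
diffeomorphic~\cite{mose65}, so in suitable coordinates
$(t,y)\in S^1\times\R/\ell\Z$ on~$T^2$, and with
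$z=r\rme^{\rmi\varphi}\in D$, we have
\[ \rmd\alpha_0=\pi^*\Omega,\qquad
\Omega=\rmd t\wedge\rmd y+r\,\rmd r\wedge\rmd\varphi.\]
The holonomy of $\beta$ along the $t$-circles, as a function of~$y$,
is a circle map of degree~$\pm3$ and hence surjective. After a shift
in~$y$, the circle $C=\{y=0,\,z=0\}\subset V$ thus lifts to an embedded
circle $\gamma$ tangent to $\xi_0=\ker\alpha_0$. Fix a small
neighbourhood
\[ N=\{y^2+|z|^2\leq\varepsilon^2\}\cong S^1\times D^3\]
of $C$ in $\Int(V)$, and set $U:=\pi^{-1}(\Int(N))$.

For $k\geq 1$, consider the diffeomorphism
\[ g_k(t,y,z)=\bigl(t,\,y+k|z|^2,\,\rme^{2\rmi kt}z\bigr)\]
of~$V$. It satisfies
\[ g_k^*\Omega=\rmd t\wedge(\rmd y+2kr\,\rmd r)
+r\,\rmd r\wedge(\rmd\varphi+2k\,\rmd t)=\Omega.\]
The inclusion $N\subset\Int(V)$ is isotopic to $g_k|_N$ through
embeddings that fix $C$ pointwise. Indeed, first rotate the $3$-balls
$\{t\}\times D^3$, using a contraction in $\SO(3)$ of the loop of
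rotations $(y,z)\mapsto(y,\rme^{2\rmi kt}z)$. Then apply the shears
$(t,y,z)\mapsto(t,y+sk|z|^2,z)$, $s\in[0,1]$. The isotopy extension
theorem gives an isotopy $(\Psi_s)_{s\in[0,1]}$, compactly supported
in $\Int(V)$ and stationary on~$C$, with $\Psi_0=\mathrm{id}$ and
$\Psi_1|_N=g_k|_N$.

Let $X_s$ be the vector field generating this isotopy. By the Cartan
formula,
\[ \mu:=\int_0^1\Psi_s^*(i_{X_s}\Omega)\,\rmd s\]
is a primitive of $\Psi_1^*\Omega-\Omega$, compactly supported in
$\Int(V)$. It is closed on $N$ and vanishes along~$C$, so
$\mu|_N=\rmd h$ for some function~$h$. Extend $h$ with compact support
in $\Int(V)$, and define
\[ \alpha_k:=\alpha_0+\pi^*(\mu-\rmd h),\]
extended by $\alpha_0$ over the rest of~$S^5$. Then (ii) holds. On
$Y\times D$ we have $\alpha_k(R)=1$ and
$\rmd\alpha_k=\pi^*\Psi_1^*\Omega$, so $\alpha_k$ is a contact form
satisfying~(i).

Identify the tangent spaces of $V$ with $\C^2$ by means of
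$(\rmd t+\rmi\,\rmd y,\rmd z)$. Then $F_0:=T\pi$ and
$F_k:=T\Psi_1\circ T\pi$ are symplectic trivialisations of $\xi_0$ and
$\xi_k$ over $Y\times D$. They agree near the boundary, so
(\ref{eqn:Phi}) again defines an isomorphism over the whole sphere.
Along $C$ we have $T\Psi_1=Tg_k=\diag(1,\rme^{2\rmi kt})$, which
proves~(iii).
\end{proof}

\end{document}
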